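\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\mathbb{R}^N_*}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\large The Poisson problem for the fractional Hardy operator:\\ Multipoles, sharp uniqueness and optimal solvability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all distributional solutions, without sign conditions, of
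$(-\Delta)^su+\mu|x|^{-2s}u=f$ in $\Omega\setminus\{0\}$, $u=0$ in $\R^N\setminus\Omega$.
For $\mu$ at or above the Hardy threshold $\mu_0$, they form an affine space of explicit finite dimension. This settles a uniqueness problem of Chen and Weth: their distributional identity determines the solution except when $s>\frac12$ and $\mu$ lies in an explicit interval $(0,\nu_1)$, where it leaves exactly $N$ free parameters. We also give a necessary and sufficient condition for the expected asymptotics at the origin, and we prove existence for sources integrable against the optimal weight $|x|^{2s}$, with a Dini condition at the resonant values of $\mu$. The dimension formula and the existence theorem extend to all but countably many $\mu<\mu_0$, and to all real $\mu$ in star-shaped domains.
\end{abstract}

\noindent{\small{\bf AMS Subject Classifications}: 35R11; 35J75; 35A02; 35B40.}

\tableofcontents

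\section{Introduction}

Let $N\ge2$ and $s\in(0,1)$, and let $\Omega\subset\R^N$ be a bounded $C^2$ domain with $0\in\Omega$. The fractional Hardy operator is
$$
\cL_\mu=(-\Delta)^s+\frac{\mu}{|x|^{2s}},\qquad (-\Delta)^su(x)=C_{N,s}\,{\rm p.v.}\!\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
$$
where $(-\Delta)^s$ is normalized to have symbol $|\zeta|^{2s}$. It maps $L^1_s:=L^1(\R^N,(1+|x|)^{-N-2s}dx)$ to distributions on $\Rs:=\R^N\setminus\{0\}$. We study the problem
\begin{equation}\label{P}
\cL_\mu u=f\quad\text{in }\Omega\setminus\{0\},\qquad u=0\quad\text{in }\R^N\setminus\Omega,
\end{equation}
always with $f\in L^\infty_{loc}(\overline\Omega\setminus\{0\})$. As in \cite{CW}, a \emph{solution} is a function $u\in L^1_s\cap L^\infty_{loc}(\Rs)$ which vanishes outside $\Omega$ and satisfies the equation in $\mathcal D'(\Omega\setminus\{0\})$.

We first recall the results of Chen and Weth \cite{CW}. Put $a=\frac{N-2s}2$ and $\mu_0=-4^s\Gamma^2(\frac{N+2s}4)/\Gamma^2(\frac{N-2s}4)$. For $\mu\ge\mu_0$, the operator $\cL_\mu$ annihilates two radial functions $\Gamma_\mu=|x|^{\tau_+}$ and $\Phi_\mu=|x|^{\tau_-}$, where $-N<\tau_-\le-a\le\tau_+<2s$. For $\mu=\mu_0$ one takes $\Phi_\mu=-|x|^{-a}\ln|x|$ instead. Write $(-\Delta)^s_{\Gamma_\mu}\xi=\cL_\mu(\Gamma_\mu\xi)$. For $\xi\in C^2_c(\R^N)$ this function is $O(\Lambda_\mu)$, where $\Lambda_\mu$ equals $1$, $1+(-\ln|x|)_+$ or $|x|^{1-2s+\tau_+}$ according as $\tau_+$ is larger than, equal to or smaller than $2s-1$. Moreover, $\int\Phi_\mu(-\Delta)^s_{\Gamma_\mu}\xi\,dx=c_{s,\mu}\xi(0)$ with a constant $c_{s,\mu}>0$.

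The main result \cite[Theorem 1.4]{CW} has three parts, for locally H\"older continuous $f$ and $k\in\R$. If $f\in L^1(\Omega,\Gamma_\mu dx)$, then some solution $u\in L^1(\Omega,\Lambda_\mu dx)$ satisfies
\begin{equation}\label{ID}
\int_\Omega u\,(-\Delta)^s_{\Gamma_\mu}\xi\,dx=\int_\Omega f\xi\,\Gamma_\mu\,dx+c_{s,\mu}k\,\xi(0)\qquad\text{for all }\xi\in C^2_c(\Omega).
\end{equation}
If $|f|\le C|x|^{-\rho}$ with $\rho<2s-\tau_+$, then exactly one solution satisfies $u/\Phi_\mu\to k$ at the origin. If $f\ge0$ and $\int_\Omega f\Gamma_\mu\,dx=\infty$, then no solution is nonnegative.

Whether \eqref{ID} determines $u$ for $\mu\neq0$ is posed as an open problem in \cite[Remark 1.5(iii)]{CW}. We begin with the answer, which is a special case of our main theorem.

\begin{theorem}\label{T1}
Let $\mu\ge\mu_0$. There is a nonzero $u\in L^1_s\cap L^\infty_{loc}(\Rs)$ which vanishes outside $\Omega$ and satisfies $\int_\Omega u(-\Delta)^s_{\Gamma_\mu}\xi\,dx=0$ for all $\xi\in C^2_c(\Omega)$ if and only if
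$$
s>\frac12\qquad\text{and}\qquad 0<\mu<\frac{4^s\sqrt\pi\;\Gamma(\frac{N+1}2+s)}{|\Gamma(\frac12-s)|\,\Gamma(\frac{N+1}2)}.
$$
\end{theorem}

Uniqueness fails because of nonradial singularities. To describe them, let $\cY_\ell$ be the space of real spherical harmonics of degree $\ell$, regarded as $0$-homogeneous functions on $\Rs$. With $q(t)=\Gamma(t+s)/\Gamma(t)$, put
$$
\sigma_\ell(\tau)=4^s\,q\Big(\frac{\ell-\tau}2\Big)\,q\Big(\frac{\ell+\tau}2+a\Big),
$$
and define thresholds by $\nu_0=+\infty$ and
$$
\nu_\ell=-\sigma_\ell(2s)=-4^s\,\frac{\Gamma(\frac\ell2)\,\Gamma(\frac{N+\ell}2+s)}{\Gamma(\frac\ell2-s)\,\Gamma(\frac{N+\ell}2)}\qquad\text{for }\ell\ge1.
$$

\begin{proposition}\label{roots}
Let $\mu\in\R$.
\begin{enumerate}
\item[(i)] In the strip $-N-\ell\le\re\tau\le2s+\ell$, the function $\sigma_\ell+\mu$ has exactly two zeros $\tau_\ell^\pm$, counted with multiplicity. Their sum is $-2a$. They are either real, with $\tau_\ell^-\le\tau_\ell^+$, or complex conjugate.
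\item[(ii)] The sequence $\nu_\ell$ decreases strictly to $-\infty$. We have $\nu_2<0$, and $\nu_1>0$ if and only if $s>\frac12$. Moreover, $\re\tau_\ell^+<2s$ if and only if $\mu<\nu_\ell$, and $\tau_\ell^+=2s$ if and only if $\mu=\nu_\ell$.
\item[(iii)] If $\mu\ge\mu_0$, then all $\tau_\ell^\pm$ are real and $\tau_0^\pm=\tau_\pm$. For $\ell\ge1$ we have $\tau_\ell^+>\tau_+$, and $\tau_++\ell-\tau_\ell^+$ has the sign of $\mu$.
\end{enumerate}
\end{proposition}

We set
$$
L=\max\{\ell\ge0:\ \mu<\nu_\ell\},\qquad D=\sum_{\ell=0}^L\dim\cY_\ell=\binom{N+L-1}{N-1}+\binom{N+L-2}{N-1}.
$$
Let $\phi_\ell^\pm=|x|^{\tau_\ell^\pm}$, except that $\phi_\ell^-=-|x|^{-a}\ln|x|$ in the case of a double zero. Let $\cE$ be the space of real-valued functions in the complex span of the $\phi_\ell^\pm Y$ with $\ell\le L$ and $Y\in\cY_\ell$. Thus $\dim\cE=2D$.

\begin{theorem}\label{T2}
Let $\mu\in\R$ and $u\in L^1_s$.
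\begin{enumerate}
\item[(i)] $\cL_\mu u=0$ in $\Rs$ if and only if $u\in\cE$.
\item[(ii)] If $\cL_\mu u$ is bounded in a punctured neighborhood of $0$, then there is a unique $\pi u\in\cE$ such that $u=\pi u+O(|x|^\beta)$ as $x\to0$ for every $\beta<2s$.
\end{enumerate}
\end{theorem}

Our main theorem describes the full solution set of \eqref{P}.

\begin{theorem}\label{main}
Let $\mu\ge\mu_0$, $f\in L^1(\Omega,\Gamma_\mu dx)$ and $k\in\R$.
\begin{enumerate}
\item[(i)] (Existence and uniqueness) There is exactly one solution $u_k$ of \eqref{P} with
\begin{equation}\label{mean}
\int_{B_r}|u_k-k\Phi_\mu|\,dx=o\Big(\int_{B_r}\Phi_\mu\,dx\Big)\qquad\text{as }r\to0.
\end{equation}
It belongs to $L^1(\Omega,\Lambda_\mu dx)$ and satisfies \eqref{ID}.
\item[(ii)] (Classification) For $\ell\le L$ and $Y\in\cY_\ell$, the homogeneous problem has a unique solution $\Psi_Y$ with $\Psi_Y=\phi_\ell^-Y+O(\Gamma_\mu)$ at $0$. The solutions of \eqref{P} are precisely the functions
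$$
u_0+\sum_{\ell=0}^L\Psi_{Y_\ell},\qquad Y_\ell\in\cY_\ell.
$$
They form an affine space of dimension $D$.
\item[(iii)] (The distributional identity) If $0<\mu<\nu_1$, the solutions satisfying \eqref{ID} are precisely the functions $u_k+\Psi_Y$ with $Y\in\cY_1$, and they all belong to $L^1(\Omega,\Lambda_\mu dx)$. For all other $\mu$, only $u_k$ satisfies \eqref{ID}. This remains true if \eqref{ID} is required only for $\xi\in C_c^\infty(\Omega)$, with a principal value at the origin.
\item[(iv)] (Pointwise asymptotics) A solution with $u(x)/\Phi_\mu(x)\to k$ as $x\to0$ exists, and then equals $u_k$, if and only if
\begin{equation}\label{kato}
Jf(x):=\int_{|y-x|<|x|/2}\frac{f(y)}{|x-y|^{N-2s}}\,dy=o(\Phi_\mu(x))\qquad\text{as }x\to0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Both conditions on $f$ hold if $|f|\le C|x|^{-\rho}$ with $\rho<2s-\tau_-$. So the range $\rho<2s-\tau_+$ of \cite{CW} extends to $\rho<2s-\tau_-$, and this is optimal. Indeed, if $f=|x|^{\tau_--2s}$ and $u/\Phi_\mu\to k$, then $u-k\Psi_1\ge0$ by the comparison principle \cite[Lemma 4.11]{CW}, contrary to the nonexistence result quoted above. Here and below, $\Psi_1$ corresponds to the constant $Y\equiv1$.

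(ii) Multipoles of every order occur in the range $\mu\ge\mu_0$. Indeed, $|\mu_0|$ grows like $N^{2s}$ as $N\to\infty$, whereas $|\nu_\ell|=O(N^s)$ for fixed $\ell\ge1$.
\end{remark}

For $\mu<\mu_0$, there are no nontrivial nonnegative solutions with $f\ge0$ \cite[Theorem 1.6]{CW}. Nevertheless, the solution set keeps its structure. Let $\cK$ be the space of solutions of \eqref{P} with $f=0$, let $\cK_0=\{v\in\cK:\pi v=0\}$, and let $\Sigma$ be the set of $\mu\in\R$ for which $\cK_0\ne\{0\}$.

\begin{theorem}\label{T3}
For every $\mu\in\R$ we have $\dim\cK=D+\dim\cK_0<\infty$, and \eqref{P} is solvable for a bounded $f$ if and only if $\int_\Omega fv\,dx=0$ for all $v\in\cK_0$. The set $\Sigma$ is an at most countable subset of $(-\infty,\mu_0)$. It is empty if $\Omega$ is star-shaped with respect to $0$.
\end{theorem}

We do not decide whether $\Sigma$ can be nonempty for other domains. Our last result shows that, without a sign condition on $u$, the weight governing existence is $|x|^{2s}$ rather than $\Gamma_\mu$.

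\begin{theorem}\label{T4}
Let $\mu\in\R\setminus\Sigma$, for instance $\mu\ge\mu_0$.
\begin{enumerate}
\item[(i)] If $\mu\ne\nu_{L+1}$, then \eqref{P} is solvable for every $f\in L^1(\Omega,|x|^{2s}dx)$.
\item[(ii)] If $\mu=\nu_{L+1}$ and $f\in L^1(\Omega,|x|^{2s}dx)$, then \eqref{P} is solvable if and only if
\begin{equation}\label{dini}
\int_0^1\Big|\int_{\Omega\cap B_r}f\,Y\,|x|^{2s}dx\Big|\,\frac{dr}r<\infty\qquad\text{for all }Y\in\cY_{L+1}.
\end{equation}
\item[(iii)] If $f\ge0$ and \eqref{P} is solvable, then $\int_{B_{2r}\setminus B_r}f|x|^{2s}dx\to0$ as $r\to0$.
\end{enumerate}
\end{theorem}

In particular, \eqref{P} with $f=|x|^{-\rho}$ is solvable exactly when $\rho<N+2s$, whereas $f\in L^1(\Omega,\Gamma_\mu dx)$ requires $\rho<N+\tau_+$. Since $(\cL_\mu-\cL_{\mu'})u\in L^1(\Omega,|x|^{2s}dx)$ for integrable $u$, it also follows that the set of \emph{all} solvable right-hand sides is the same for every $\mu\notin\Sigma\cup\{\nu_1,\nu_2,\dots\}$.

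Let us compare these results with earlier work. Chen, Gkikas and Nguyen \cite{CGN} proved existence, uniqueness and Kato inequalities for measure data which are integrable against $\Gamma_\mu$ near $0$. They enlarge the class of test functions and require $u\in L^1(\Omega,|x|^{-\gamma}dx)$ for all $\gamma<2s-\tau_+$. This requirement excludes every nonzero $\Psi_Y$ of degree $\ell\ge1$, so their uniqueness theorem neither decides the question above nor conflicts with Theorem \ref{T1}. Whole-space Green function estimates for $\mu_0<\mu<0$, related to Lemma \ref{green} below, are given in \cite{BBGM}. For $\mu=0$, Theorem \ref{T2} reduces to standard facts on distributions supported at a point and on $s$-harmonic functions. In that case, and for nonnegative solutions, Li, Shen and Xie \cite{LSX} prove asymptotics in the mean and show by example that pointwise asymptotics can fail.

The symbols $\sigma_\ell$ are well known, see \cite{Y,BM}. Ao, Chan, DelaTorre, Fontelos, Gonz\'alez and Wei \cite{A1,A2} studied the indicial roots of fractional Hardy operators and inverted these operators on each spherical harmonic by residues. We use the same device, in the weighted spaces of Kondrat'ev \cite{K}. The interlacing argument for Proposition \ref{roots}(i) is familiar from meromorphic L\'evy processes \cite{KKP}. The dimension count in Theorem \ref{T3} follows the pattern of index theory on cylindrical ends \cite{LM}, and the argument for star-shaped domains is modeled on the absence of eigenvalues of selfadjoint Toeplitz operators \cite{HW}.

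Section \ref{S2} contains the proofs of Proposition \ref{roots} and Theorem \ref{T2}. Theorems \ref{T1} and \ref{main} are proved in Section \ref{S3}, Theorem \ref{T3} in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}. The appendix collects four local lemmas, which do not depend on the other sections.

\medskip\noindent{\bf Notation.} We write $B_r=B_r(0)$ and $A=B_1\setminus B_{1/2}$. After a dilation we may and do assume that $B_4\subset\Omega$. We fix a radial $\eta\in C_c^\infty(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. The Riesz potential $(-\Delta)^{-s}$ is denoted by $I$. For $r>0$ we put
$$
[u]_r=\|u(r\,\cdot)\|_{L^1_s}=r^{2s}\int_{\R^N}\frac{|u(x)|}{(r+|x|)^{N+2s}}\,dx,
$$
so that $[u]_r\le\max\{r^{-N},r^{2s}\}[u]_1$. Finally, $\tau^*=-2a-\tau$ for $\tau\in\mathbb C$. Note that $\sigma_\ell(\tau^*)=\sigma_\ell(\tau)$.

\section{Solutions of the fractional Hardy equation in the punctured space}\label{S2}

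We start from the known formula
\begin{equation}\label{power}
(-\Delta)^s(|x|^\tau Y)=\sigma_\ell(\tau)|x|^{\tau-2s}Y\quad\text{in }\Rs,\qquad Y\in\cY_\ell,\quad -N<\re\tau<2s.
\end{equation}
It follows from the radial case \cite[Lemma 2.1]{CW} in dimension $N+2\ell$, by Bochner's relation \cite{DKK} and analyticity in $\tau$. By Stirling's formula, in every vertical strip of finite width,
\begin{equation}\label{stirling}
|\sigma_\ell(\tau)|\asymp(\ell+|\tau|)^{2s}\qquad\text{as }\ell+|\tau|\to\infty.
\end{equation}

\subsection{The exponents}

\begin{proof}[Proof of Proposition \ref{roots}]
(i) The product formula for the Gamma function gives $\sigma_\ell(-a+z)=F(z^2)$, where
$$
F(\zeta)=\sigma_\ell(-a)\prod_{n\ge0}\frac{1-\zeta/p_n}{1-\zeta/p_n'},\qquad p_n=(a+\ell+2n)^2,\quad p_n'=(a+\ell+2s+2n)^2,
$$
and $\sigma_\ell(-a)>0$. For $\zeta$ in the upper half plane, the argument of the $n$-th factor is minus the angle under which $[p_n,p_n']$ is seen from $\zeta$. These intervals are disjoint because $s<1$. Hence $-\pi<\arg F(\zeta)<0$.

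It follows that $F+\mu$ has only real zeros, and that $F'<0$ on $(-\infty,p_0')$. On this interval $F$ decreases from $+\infty$, by \eqref{stirling}, to $-\infty$, since $p_0'$ is a pole. So $F+\mu$ has exactly one zero $\zeta_\ell$ there, and it is simple. The strip in (i) is $|\re z|\le\sqrt{p_0'}$, so (i) holds with $\tau_\ell^\pm=-a\pm\sqrt{\zeta_\ell}$.

(ii) The function $q$ is negative on $(-s,0)$, vanishes at $0$, and increases strictly to $\infty$ on $(0,\infty)$. Since $\nu_\ell=-4^sq(\frac\ell2-s)q(\frac{N+\ell}2)$, the assertions on the sequence follow. For $\ell\ge1$, the remaining assertions follow from $F((a+2s)^2)=-\nu_\ell$ and the monotonicity of $F$. For $\ell=0$ they follow from $\zeta_0<p_0'$.

(iii) Since $\sigma_0(-a)=-\mu_0$, the zeros $\tau_0^\pm$ are real, and they equal $\tau_\pm$ by \eqref{power}. Let $\ell\ge1$, and choose $Y\in\cY_\ell$ with $Y(e_1)=\max|Y|=1$. Evaluating \eqref{power} at $e_1$ gives
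$$
\sigma_\ell(\tau_+)+\mu=\sigma_\ell(\tau_+)-\sigma_0(\tau_+)=C_{N,s}\int_{\R^N}\frac{|y|^{\tau_+}(1-Y(y))}{|e_1-y|^{N+2s}}\,dy>0.
$$
Hence $\tau_\ell^+$ is real and larger than $\tau_+$. Next, with $t=\frac{\tau_+}2+a>0$, the definition of $\sigma_\ell$ gives
$$
\sigma_\ell(\tau_++\ell)+\mu=-\mu\Big(\frac{q(t+\ell)}{q(t)}-1\Big),
$$
which has the sign of $-\mu$. As $\sigma_\ell$ decreases strictly on $[-a,2s+\ell)$, the last assertion follows.
\end{proof}

\subsection{Inversion in weighted spaces}

By \eqref{stirling}, the functions $\sigma_\ell+\mu$ have altogether finitely many zeros in any vertical strip of finite width. We fix $\eps\in(0,\frac s2)$ such that there are none with $0<|\re\tau-2s|\le2\eps$, and hence none with $0<|\re\tau+N|\le2\eps$. We put
$$
b=2s-\eps,\qquad b^*=-N+\eps.
$$
The zeros with $b^*\le\re\tau\le b$ are the $\tau_\ell^\pm$ with $\ell\le L$. The only further zeros with $-N-\eps\le\re\tau\le2s+\eps$ are the simple zeros $-N$ and $2s$ of $\sigma_{L+1}+\mu$, which occur when $\mu=\nu_{L+1}$.

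Let $H_\beta=L^2(\R^N,|x|^{-2\beta-N}dx)$, with norm $\|\cdot\|_\beta$. By scaling and the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
[u]_r\le Cr^\beta\|u\|_\beta\qquad\text{for }r>0,\quad -N<\beta<2s.
\end{equation}
A nonzero element of $\cE$ has infinite $H_b$-norm on $B_1$ and infinite $H_{b^*}$-norm outside $B_1$.

We write $\widehat u(\tau)=\int_0^\infty u(r\,\cdot)r^{-\tau-1}dr$ for the Mellin transform, which takes values in $L^2(\mathbb S^{N-1})$, and $\widehat u_\ell$ for its component of degree $\ell$. Up to a constant factor, the transform is an isometry from $H_\beta$ onto $L^2$ of the line $\re\tau=\beta$. We note that
\begin{equation}\label{moment}
\int_{\mathbb S^{N-1}}\widehat g(\tau-2s)\,Y=\int_{\R^N}g\,|x|^{\tau^*}Y\,dx.
\end{equation}

Suppose that $w\in L^1(\R^N)$ has compact support, that $\cL_\mu w\in L^1_{loc}(\Rs)$ and $\psi\in L^1_s\cap C^\infty(\Rs)$, and that $w$ or $\psi$ vanishes near $0$. Then
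\begin{equation}\label{sym}
\int_{\R^N}\psi\,\cL_\mu w\,dx=\int_{\R^N}w\,\cL_\mu\psi\,dx.
\end{equation}
Indeed, $\psi$ is the sum of a function in $C_c^\infty(\Rs)$ and a function vanishing near the support of $w$, and Fubini's theorem applies to the latter. If $w$ vanishes near $0$, the choice $\psi=|x|^{\tau^*}Y$ yields
\begin{equation}\label{mult}
(\widehat{\cL_\mu w})_\ell(\tau-2s)=(\sigma_\ell(\tau)+\mu)\,\widehat w_\ell(\tau)\qquad\text{for }-N<\re\tau<2s.
\end{equation}

Call $\beta\in[-N-\eps,2s+\eps]$ \emph{admissible} if no $\sigma_\ell+\mu$ vanishes on the line $\re\tau=\beta$. For such $\beta$, \eqref{stirling} shows that
$$
(\widehat{T_\beta g})_\ell(\tau)=\frac{\widehat g_\ell(\tau-2s)}{\sigma_\ell(\tau)+\mu},\qquad\re\tau=\beta,
$$
defines a bounded operator $T_\beta:H_{\beta-2s}\to H_\beta$, which preserves real functions.

\begin{lemma}\label{inv}
(i) If $\beta\in(-N,2s)$ is admissible and $g\in H_{\beta-2s}$, then $\cL_\mu T_\beta g=g$ in $\Rs$. If $g$ is also bounded, then $T_\beta g\in L^\infty_{loc}(\Rs)$ and $T_\beta g=O(|x|^\beta)$ at $0$.

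(ii) If $\beta_1<\beta_2$ are admissible and $g\in H_{\beta_1-2s}\cap H_{\beta_2-2s}$, then
$$
T_{\beta_2}g-T_{\beta_1}g=\sum_\ell\ \sum_{\beta_1<\re\tau<\beta_2}\operatorname{Res}_\tau\frac{|x|^\tau\,\widehat g_\ell(\tau-2s)}{\sigma_\ell(\tau)+\mu}.
$$
The sum is finite, and its coefficients are bounded by $C(\|g\|_{\beta_1-2s}+\|g\|_{\beta_2-2s})$.
\end{lemma}

\begin{proof}
(i) For $\varphi\in C_c^\infty(\Rs)$, Parseval's formula and \eqref{mult} give, with $\tau=\beta+it$,
$$
\int T_\beta g\,\cL_\mu\varphi\,dx=\frac1{2\pi}\sum_\ell\int_\R\int_{\mathbb S^{N-1}}\frac{\widehat g_\ell(\tau-2s)}{\sigma_\ell(\tau)+\mu}\,(\sigma_\ell(\tau^*)+\mu)\,\widehat\varphi_\ell(\tau^*)\,dt=\int g\varphi\,dx.
$$
The second assertion follows from \eqref{CS} and Lemma \ref{A1}, applied to $(T_\beta g)(r\,\cdot)$.

(ii) If $g\in C_c^\infty(\Rs)$ has finitely many components, we shift the line in the Mellin inversion formula. Such $g$ are dense in the intersection. By the Cauchy--Schwarz inequality, $\widehat g(\tau-2s)$ and its $\tau$-derivative depend continuously on $g$ when $\beta_1<\re\tau<\beta_2$. This gives the general case.
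\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) The elements of $\cE$ are solutions by \eqref{power}, which we differentiate in $\tau$ in the case of a double zero.

Conversely, let $\cL_\mu u=0$ in $\Rs$. Fix $\ell\ge0$, $Y\in\cY_\ell$ and $\varphi\in C_c^\infty(0,\infty)$. Put $P(\tau)=(\tau-\tau_\ell^+)(\tau-\tau_\ell^-)$ and $g=|x|^{-2s}\,(P(r\partial_r)\varphi)(|x|)\,Y$. Then
$$
\psi:=T_bg=\frac Y{2\pi i}\int_{\re\tau=b}\frac{P(\tau)}{\sigma_\ell(\tau)+\mu}\,\widehat\varphi(\tau)\,|x|^\tau\,d\tau.
$$
The quotient is holomorphic and polynomially bounded for $-N-\eps\le\re\tau\le2s+\eps$, since the poles of $\sigma_0$ only produce zeros. As $\widehat\varphi$ decays rapidly, we may shift the line to either edge of this strip. We obtain
$$
|\nabla^j\psi(x)|\le C|x|^{-j}\min\{|x|^{2s+\eps},|x|^{-N-\eps}\},\qquad j=0,1,2.
$$
Since $[u]_r\le C\max\{r^{-N},r^{2s}\}$, Lemma \ref{A3} applies and gives $\int ug\,dx=0$.

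Thus $u_Y(r)=\int_{\mathbb S^{N-1}}u(r\,\cdot)Y$ satisfies $\int_0^\infty r^{2a}u_Y\,P(r\partial_r)\varphi\,\frac{dr}r=0$ for all $\varphi$. Because $P(\tau^*)=P(\tau)$, this is the Euler equation $P(r\partial_r)u_Y=0$. So $u_Y$ is a linear combination of $\phi_\ell^\pm$. If $\ell>L$, then $\tau_\ell^-\le-N$ and $\tau_\ell^+\ge2s$, and $u\in L^1_s$ forces $u_Y=0$. Hence $u\in\cE$.

(ii) By scaling, we may assume that $\cL_\mu u=g$ in $B_4\setminus\{0\}$, where $g$ is bounded and vanishes outside $B_4$. By Lemma \ref{A2}, $e=\cL_\mu(\eta(u-T_bg))$ is bounded and belongs to $H_{b-2s}$. By (i),
$$
E:=\eta(u-T_bg)-T_be\in\cE.
$$
Near $0$ we have $u-E=T_b(g+e)=O(|x|^b)$. This property determines $E$, and $\eps$ may be taken arbitrarily small.
\end{proof}

\section{The Dirichlet problem in the case $\mu\ge\mu_0$}\label{S3}

We use the following facts from \cite[Remark 4.8, Lemma 4.11, Theorem 4.12, Proposition 4.13]{CW}. For bounded $f$, problem \eqref{P} has exactly one solution $Gf$ which is $o(\Phi_\mu)$ at $0$. The operator $G$ preserves positivity, $Gf$ satisfies \eqref{ID} with $k=0$, and
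\begin{gather}
|Gf|\le C\|f\|_{L^\infty}\Gamma_\mu,\qquad \|Gf\|_{L^1(\Omega,\Lambda_\mu dx)}\le C\|f\|_{L^1(\Omega,\Gamma_\mu dx)},\label{G1}\\
\|Gf\|_{L^\infty(\Omega\setminus B_{2r})}\le C_r\big(\|f\|_{L^\infty(\Omega\setminus B_r)}+\|f\|_{L^1(\Omega,\Gamma_\mu dx)}\big).\label{G2}
\end{gather}
Consequently, $G$ extends by continuity to $L^1(\Omega,\Gamma_\mu dx)$. For $f$ as in Theorem \ref{main}, $Gf\in L^1(\Omega,\Lambda_\mu dx)$ is a solution which satisfies \eqref{ID} with $k=0$. Finally, by \cite[Theorem 4.14]{CW}, the element of $\cK$ which is asymptotic to $\Phi_\mu$ satisfies \eqref{ID} with $f=0$ and $k=1$.

\subsection{Classification and asymptotics}

\begin{lemma}\label{green}
For $f$ as in Theorem \ref{main}, we have $[Gf]_r=o(\Phi_\mu(r))$ as $r\to0$.
\end{lemma}

\begin{proof}
Put $\Theta(r)=r^{\tau_-}+\Phi_\mu(r)$ for $0<r\le1$. We claim that, if $f$ is bounded and vanishes outside $\rho A$ for some $\rho\le1$, then
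\begin{equation}\label{piece}
[Gf]_r\le C\,\Theta(r)\,\|f\|_{L^1(\Omega,\Gamma_\mu dx)}\qquad\text{for }0<r\le1,
\end{equation}
with $C$ independent of $\rho$. The lemma follows from this claim. Indeed, split a general $f$ along $\Omega\setminus B_1$ and the annuli $2^{-j}A$, $j\ge0$. By \eqref{G1}, each piece contributes $O(r^{\tau_+})=o(\Theta(r))$, and \eqref{piece} allows us to sum by dominated convergence.

To prove \eqref{piece}, let the norm of $f$ be $1$. Then $h=\rho^{2s}f(\rho\,\cdot)$ satisfies $\|h\|_{L^1}\le C\rho^{\tau_-}$. Let $w$ and $g$ be given by Lemma \ref{A4}. Fix $\beta\in(\tau_+,2s)$ which is smaller than all $\tau_\ell^+$ with $\ell\ge1$. By Lemma \ref{inv},
$$
V:=w+T_\beta g=w+T_{\beta^*}g+c_1\Phi_\mu+c_2\Gamma_\mu,\qquad|c_1|+|c_2|\le C\rho^{\tau_-},
$$
and $\cL_\mu V=h$. Using \eqref{CS} and $[w]_t\le C\min\{t^{2s},t^{-N}\}\|w\|_{L^1}$, we get
\begin{equation}\label{two}
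[V]_t\le C\rho^{\tau_-}t^\beta,\qquad[V-c_1\Phi_\mu-c_2\Gamma_\mu]_t\le C\rho^{\tau_-}t^{\beta^*}\qquad\text{for }t>0.
\end{equation}
Write $(c_1\Phi_\mu+c_2\Gamma_\mu)(\cdot/\rho)=d_1\Phi_\mu+d_2\Gamma_\mu$. Both for $\mu>\mu_0$ and for $\mu=\mu_0$, we have $|d_1|\le C$ and $|d_2|\le C\rho^{-\tau_+}\Theta(\rho)$.

The function $U=V(\cdot/\rho)-d_2\Gamma_\mu$ solves $\cL_\mu U=f$ in $\Rs$ and is $O(\Gamma_\mu)$ at $0$. We apply the first bound in \eqref{two} for $r\le\rho$ and the second for $\rho\le r\le1$. Since $\beta^*<\tau_-<\beta$ and $r^{-\tau_+}\Theta(r)$ is decreasing, both give $[U]_r\le C\Theta(r)$. By Lemma \ref{A2}, $\cL_\mu(\eta U)=f+e$ with $|e|\le C$. By uniqueness, $Gf=\eta U-Ge$. Hence $|Gf|\le|U|+C\Gamma_\mu$, which proves \eqref{piece}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i), (ii)]
For $\ell\le L$ and $Y\in\cY_\ell$, the function $\cL_\mu(\eta\phi_\ell^-Y)$ is bounded by Lemma \ref{A2}. So
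\begin{equation}\label{Psi}
\Psi_Y=\eta\phi_\ell^-Y-G\big[\cL_\mu(\eta\phi_\ell^-Y)\big]
\end{equation}
belongs to $\cK$ and equals $\phi_\ell^-Y+O(\Gamma_\mu)$ at $0$. It is unique because $\Gamma_\mu=o(\Phi_\mu)$.

Let $u\in\cK$. By Theorem \ref{T2}(ii) and Proposition \ref{roots}(iii), there are $Y_\ell\in\cY_\ell$ with
\begin{equation}\label{exp}
u=\sum_{\ell\le L}\phi_\ell^-Y_\ell+O(\Gamma_\mu)\qquad\text{as }x\to0.
\end{equation}
By uniqueness, $u=\sum_{\ell\le L}\Psi_{Y_\ell}$. Moreover,
$$
\int_{B_r}uY_\ell\,dx=\|Y_\ell\|_{L^2(\mathbb S^{N-1})}^2\int_0^r\phi_\ell^-(t)\,t^{N-1}dt+O(r^{N+\tau_+}),
$$
and $\phi_\ell^-\ge\Phi_\mu$ near $0$. Therefore $\int_{B_r}|u|=o(\int_{B_r}\Phi_\mu)$ forces all $Y_\ell$ to vanish. This shows that $\dim\cK=D$ and that at most one solution satisfies \eqref{mean}.

Finally, put $u_k=Gf+k\Psi_1$. This solution belongs to $L^1(\Omega,\Lambda_\mu dx)$ and satisfies \eqref{ID}. It satisfies \eqref{mean} by Lemma \ref{green}, because $\int_{B_r}|Gf|\le Cr^N[Gf]_r$.
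\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
The pointwise asymptotics imply \eqref{mean}. So we must show that $Gf=o(\Phi_\mu)$ is equivalent to \eqref{kato}. Put
$$
v_r=\frac{(Gf)(r\,\cdot)}{\Phi_\mu(r)},\qquad f_r=\frac{r^{2s}f(r\,\cdot)}{\Phi_\mu(r)}\,1_{B_4\setminus B_{1/4}}.
$$
As $r\to0$, we have $\|f_r\|_{L^1}\le C\int_{B_{4r}}|f|\Gamma_\mu\,dx\to0$, and hence $[v_r-If_r]_1\to0$ by Lemma \ref{green}. In $O=\{\frac12<|x|<2\}$, the function $If_r$ differs from a fixed positive multiple of $(Jf)(r\,\cdot)/\Phi_\mu(r)$ by at most $C\|f_r\|_{L^1}$. Also in $O$,
$$
\cL_\mu(v_r-If_r)=-\mu|x|^{-2s}If_r\qquad\text{and}\qquad\cL_0(v_r-If_r)=-\mu|x|^{-2s}v_r.
$$
By Lemma \ref{A1}, if one of $v_r$ and $If_r$ tends to $0$ uniformly in $O$, then the other tends to $0$ locally uniformly in $O$. This is the required equivalence.
\end{proof}

\subsection{Uniqueness and nonuniqueness in the distributional identity}

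\begin{proof}[Proof of Theorem \ref{main}(iii)]
We must find all $u=\sum_{\ell\le L}\Psi_{Y_\ell}$ which satisfy \eqref{ID} with $f=0$ and $k=0$. The term $\Psi_{Y_0}$ contributes $c_{s,\mu}Y_0\,\xi(0)$ to the left-hand side.

\emph{Case 1: $\mu>0$ and $\mu\ge\nu_1$.} Here $L=0$, so $u=0$.

\emph{Case 2: $\mu=0$.} The identity says that $u$ is $s$-harmonic in $\Omega$. So $u$ is bounded near $0$, and $u=0$.

\emph{Case 3: $\mu<0$.} Let $1\le\ell\le L$ and $\xi=\eta|x|^\ell Y_\ell\in C_c^\infty(\Omega)$. By Proposition \ref{roots}, $t=\tau_++\ell$ satisfies $-a<t<\tau_\ell^+<2s$, so $c=\sigma_\ell(t)+\mu>0$. By \eqref{power},
$$
(-\Delta)^s_{\Gamma_\mu}\xi=\cL_\mu(\eta|x|^tY_\ell)=c\,|x|^{t-2s}Y_\ell+O(1)\qquad\text{in }\Omega.
$$
The function $\Gamma_\mu|x|^{t-2s}$ is integrable in $\Omega$, since $2\tau_+-2s\ge-N$. Thus \eqref{exp} gives
$$
\int_{\Omega\setminus B_\delta}u\,(-\Delta)^s_{\Gamma_\mu}\xi\,dx=c\,\|Y_\ell\|^2_{L^2(\mathbb S^{N-1})}\int_\delta^1r^{t-\tau_\ell^+-1}dr+O(1)\qquad\text{as }\delta\to0.
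$$
This diverges unless $Y_\ell=0$. Hence $u=\Psi_{Y_0}$, and again $u=0$.

\emph{Case 4: $0<\mu<\nu_1$.} Here $L=1$, and $\theta:=\tau_++1-\tau_1^+>0$ by Proposition \ref{roots}. Let $Y\in\cY_1$, $v=\eta|x|^{\tau_1^-}Y$ and $e=\cL_\mu v$, so that $\Psi_Y=v-Ge$ by \eqref{Psi}. Since $\tau_1^->-N$ and $\tau_1^-+1-2s+\tau_+=\theta-N$, we have $\Psi_Y\in L^1(\Omega,\Lambda_\mu dx)$. We claim that
\begin{equation}\label{dip}
\int_{\R^N}v\,\cL_\mu(\Gamma_\mu\xi)\,dx=\int_{\R^N}e\,\Gamma_\mu\xi\,dx\qquad\text{for all }\xi\in C_c^2(\Omega).
\end{equation}
For $\xi=\eta$ both sides vanish, because $v$ and $e$ are odd. So we may assume $\xi(0)=0$. Then $\psi=\Gamma_\mu\xi$ has bounded support and $|\nabla^j\psi|\le C|x|^{\tau_++1-j}$ for $j\le2$, while $[v]_r\le Cr^{\tau_1^-}$. The terms of the series in Lemma \ref{A3} are therefore $O(r^\theta)$, and they vanish for large $r$. This proves \eqref{dip}.

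The function $Ge$ satisfies \eqref{dip} as well. Hence $\Psi_Y$ contributes nothing to the left-hand side of \eqref{ID}, and $u$ satisfies the identity exactly when $Y_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Taking $\xi=\varphi/\Gamma_\mu$ with $\varphi\in C_c^\infty(\Omega\setminus\{0\})$ shows that any such $u$ lies in $\cK$. Now apply Theorem \ref{main}(iii) with $f=0$ and $k=0$, together with Proposition \ref{roots}(ii).
\end{proof}

\section{The Dirichlet problem for arbitrary $\mu$}\label{S4}

Let $\mu\in\R$. We compare $\cL_\mu$ with $\cL_\lambda$, where $\lambda>0$ is so large that its exponent satisfies $\tau_+(\lambda)>2s-\frac\eps2$. Write $\cL_\mu=\cL_\lambda+S$ with $S=(\mu-\lambda)|x|^{-2s}$, and let $G_\lambda$ be the operator of Section \ref{S3} for $\cL_\lambda$. We denote by $H_\beta(\Omega)$ and $\cH^s_0(\Omega)$ the spaces of functions which vanish outside $\Omega$ and lie in $H_\beta$ and in the Sobolev space $H^s(\R^N)$, respectively.

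For $g\in L^2(\Omega)$, $G_\lambda g$ is the variational solution in $\cH_0^s(\Omega)$, by \cite[Theorem 4.12(iv)]{CW} and density. In particular, $G_\lambda$ is symmetric. For $g\ge0$ and $\tau_-(\lambda)<\beta<\tau_+(\lambda)$, the comparison principle \cite[Lemma 4.11]{CW}, applied to truncated data, gives
\begin{equation}\label{comp}
0\le G_\lambda g\le Ig,\qquad G_\lambda(|x|^{\beta-2s})\le\frac{|x|^\beta}{\sigma_0(\beta)+\lambda}.
\end{equation}
For these $\beta$, the operator $G_\lambda:H_{\beta-2s}(\Omega)\to H_\beta(\Omega)$ is bounded. Indeed, positivity and \eqref{comp} give $|G_\lambda g|^2\le C|x|^\beta G_\lambda(g^2|x|^{2s-\beta})$. By symmetry and \eqref{comp} for $\beta^*$,
$$
\|G_\lambda g\|_\beta^2\le C\int_\Omega g^2|x|^{2s-\beta}\,G_\lambda(|x|^{\beta^*-2s})\,dx\le C\|g\|_{\beta-2s}^2.
$$

\begin{lemma}\label{inteq}
Let $f$ be bounded. Then $u$ solves \eqref{P} if and only if $u\in H_{b^*}(\Omega)$ and $u=G_\lambda(f-Su)$. In this case, $\pi u=0$ if and only if $u\in H_b(\Omega)$.
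\end{lemma}

\begin{proof}
By Theorem \ref{T2}(ii), a solution is $O(|x|^{-N+2\eps})$, and it lies in $H_b$ exactly when $\pi u=0$. In particular, $u\in H_{b^*}$, $u=o(\Phi_\lambda)$ and $f-Su\in L^1(\Omega,\Gamma_\lambda dx)$. Theorem \ref{main}(i) for $\cL_\lambda$ gives $u=G_\lambda(f-Su)$.

For the converse, only the boundedness away from $0$ needs proof. Splitting the data along $B_r$ and using \eqref{G2} and \eqref{comp}, we get $|u|\le C_r+C_rI(|u|1_{\Omega\setminus B_r})$ outside $B_{2r}$, for every $r>0$. Finitely many applications of Young's inequality give $u\in L^\infty_{loc}(\Rs)$.
\end{proof}

\begin{lemma}\label{fred}
The space $\cK$ is finite dimensional. For bounded $f$, problem \eqref{P} has a solution with $\pi u=0$ if and only if $\int_\Omega fz\,dx=0$ for all $z\in\cK$.
\end{lemma}

\begin{proof}
Consider $M=1+SG_\lambda$ on $H_{b-2s}(\Omega)$. By Lemma \ref{inteq}, a bounded $f$ admits a solution with $\pi u=0$ exactly when it lies in the range of $M$. The dual of $H_{b-2s}(\Omega)$ under the integral pairing is $H_{b^*}(\Omega)$. The adjoint of $M$ is $1+G_\lambda S$, and its kernel is $\cK$, again by Lemma \ref{inteq}. So it suffices to show that the range of $M$ is closed and of finite codimension.

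For $f\in H_{b-2s}(\Omega)$, put $f_1=f1_{B_1}$, $f_2=f-f_1$ and $v=\eta T_bf_1$. By Lemma \ref{A2}, $\cL_\mu v=f_1+e$ in $\Omega\setminus\{0\}$, with $\|e\|_{L^\infty}\le C\|f\|_{b-2s}$. We have $v=G_\lambda(f_1+e-Sv)$, by Lemma \ref{inteq} for bounded $f$ and by density in general. Hence
$$
M(f+e-Sv)=f+e+SG_\lambda f_2.
$$
The space $H_{b-2s}(\Omega)$ is the $L^2$ space of a finite measure, and $f\mapsto e$ is bounded from it into $L^\infty$. So this map is Hilbert--Schmidt. The map $f\mapsto G_\lambda f_2$ is bounded into $\cH_0^s(\Omega)\cap H_{b+\eps/2}$, and therefore compact into $H_b(\Omega)$ by Rellich's theorem. Thus the range of $M$ contains the range of a compact perturbation of the identity, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: a symplectic form on $\cE$.} Let $X$ be the space of solutions of \eqref{P} with arbitrary bounded right-hand sides. The map $\pi:X\to\cE$ is onto, since $\eta E\in X$ for $E\in\cE$. Put
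$$
\omega(u,v)=\int_\Omega(u\,\cL_\mu v-v\,\cL_\mu u)\,dx\qquad\text{for }u,v\in X.
$$
If $\pi v=0$, then $v=G_\lambda g$ and $u=G_\lambda h$, with $g=\cL_\lambda v\in H_{b-2s}(\Omega)$ and $h=\cL_\lambda u\in H_{b^*-2s}(\Omega)$. The symmetry of $G_\lambda$ gives $\omega(u,v)=\int_\Omega(ug-vh)\,dx=0$. So $\omega$ induces an alternating form on $\cE$.

This form is nondegenerate. To see this, let $E'$ be in its kernel, and put $e=\cL_\mu(\eta E')$ on $\Rs$. For $E\in\cE$, we have $\cL_\mu(\eta E)=-\cL_\mu((1-\eta)E)$, so \eqref{sym} gives
$$
0=\omega(\eta E,\eta E')=\int_{\R^N}\eta Ee\,dx+\int_{\R^N}\eta E'\,\cL_\mu((1-\eta)E)\,dx=\int_{\R^N}Ee\,dx.
$$
By \eqref{moment} and Lemma \ref{inv}(ii), $T_be=T_{b^*}e$. By Theorem \ref{T2}(i), $\eta E'-T_{b^*}e\in\cE\cap H_{b^*}=\{0\}$. Hence $\eta E'\in H_b$, and $E'=0$.

\emph{Step 2: dimension and solvability.} An element $E\in\cE$ lies in $\pi\cK$ exactly when $\cL_\mu(\eta E)$ admits a solution with $\pi u=0$. By Lemma \ref{fred}, this means that $\omega(z,\eta E)=0$ for all $z\in\cK$. So $\pi\cK$ is its own $\omega$-orthogonal complement in $\cE$, and its dimension is $D$. Therefore $\dim\cK=D+\dim\cK_0$.

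If $u\in X$ solves \eqref{P}, then $\int fz=\omega(z,u)=0$ for $z\in\cK_0$. Conversely, let $f$ be bounded and orthogonal to $\cK_0$. Then $z\mapsto\int fz$ defines a functional on $\pi\cK$. By Step 1, it equals $\omega(z,\eta E)$ for some $E\in\cE$. Lemma \ref{fred} applies to $f-\cL_\mu(\eta E)$, so \eqref{P} is solvable.

\emph{Step 3: the set $\Sigma$.} By Theorem \ref{main}(ii), $\Sigma\subset(-\infty,\mu_0)$. Let $v\in\cK_0$. Then $v$ is bounded and $Sv\in L^2(\Omega)$. So $v=-G_\lambda(Sv)$ lies in $\cH_0^s(\Omega)$, and
$$
Q(v,\varphi):=\int_{\R^N}\Big((-\Delta)^{s/2}v\,(-\Delta)^{s/2}\varphi+\mu\frac{v\varphi}{|x|^{2s}}\Big)dx=0\qquad\text{for all }\varphi\in\cH_0^s(\Omega).
$$
Such functions for different values of $\mu$ are orthogonal in the separable space $L^2(\Omega,|x|^{-2s}dx)$. Hence $\Sigma$ is at most countable.

Now let $\Omega$ be star-shaped with respect to $0$, and put $v_t(x)=e^{at}v(e^tx)$. For $t\ge0$ we have $v_t\in\cH_0^s(\Omega)$, so $Q(v,v_t)=0$. By scale invariance, $Q(v,v_{-t})=Q(v_t,v)$, so this holds for all $t\in\R$. By \eqref{mult}, Parseval's formula and the density of $C_c^\infty(\Rs)$ in $H^s(\R^N)$,
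$$
Q(v,v_t)=\frac1{2\pi}\int_\R e^{ity}m(y)\,dy,\qquad m(y)=\sum_\ell\big(\sigma_\ell(-a+iy)+\mu\big)\|\widehat v_\ell(-a+iy)\|^2_{L^2(\mathbb S^{N-1})},
$$
with $m\in L^1(\R)$. Hence $m=0$ almost everywhere. The numbers $\sigma_\ell(-a+iy)$ are positive, and by \eqref{stirling} they all exceed $-\mu$ when $|y|$ is large. So $\widehat v(-a+iy)=0$ for large $|y|$. Since $\widehat v$ is holomorphic for $\re\tau<0$, we conclude that $v=0$.
\end{proof}

\section{Existence and nonexistence for strongly singular sources}\label{S5}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{T4}(i) and of sufficiency in (ii)]
By Theorem \ref{T3}, all bounded data are solvable. So we may assume that $f$ vanishes outside $B_1$. It then suffices to find $U\in L^1_s$ with $\cL_\mu U=f$ in $\Rs$. Indeed, by Lemmas \ref{A1} and \ref{A2}, $\eta U$ solves \eqref{P} up to a bounded error.

For $j\ge0$, put $\rho_j=2^{-j}$, $f_j=f1_{\rho_jA}$ and $m_j=\int|f_j||x|^{2s}dx$, so that $\sum m_j<\infty$. The function $h_j=\rho_j^{N+2s}f_j(\rho_j\,\cdot)$ satisfies $\|h_j\|_{L^1}\le Cm_j$. Let $w_j$ and $g_j$ be given by Lemma \ref{A4}. Then
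$$
U_j=\rho_j^{-N}(w_j+T_{b^*}g_j)(\cdot/\rho_j)
$$
solves $\cL_\mu U_j=f_j$ in $\Rs$. The decay of $g_j$ gives $\|g_j\|_{\beta-2s}\le Cm_j$ for $\beta=-N\pm\eps$. So Lemma \ref{inv}(ii) yields
$$
T_{b^*}g_j=T_{-N-\eps}\,g_j+|x|^{-N}Z_j,
$$
where $Z_j=0$ if $\mu\ne\nu_{L+1}$, and $Z_j\in\cY_{L+1}$ otherwise. By the Cauchy--Schwarz inequality, $\|\cdot\|_{b^*}$ controls the $L^1$ norm in $B_1$, and $\|\cdot\|_{-N-\eps}$ controls the $L^1$ norm outside $B_1$. Therefore
$$
U_j=R_j+|x|^{-N}1_{\{|x|>\rho_j\}}Z_j,\qquad\|R_j\|_{L^1(\R^N)}\le Cm_j.
$$
If $\mu\ne\nu_{L+1}$, we take $U=\sum U_j$, and (i) is proved.

Let $\mu=\nu_{L+1}$. Letting $\tau\to-N$ in \eqref{mult} shows that $(\widehat{\cL_\mu w_j})_{L+1}(-N-2s)=0$. Since $g_j=h_j-\cL_\mu w_j$, formula \eqref{moment} gives, for $W_n=\sum_{j\ge n}Z_j$ and $Y\in\cY_{L+1}$,
$$
\sigma_{L+1}'(-N)\int_{\mathbb S^{N-1}}W_nY=\sum_{j\ge n}\int h_jY|x|^{2s}dx=\int_{B_{\rho_n}}fY|x|^{2s}dx.
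$$
Hence \eqref{dini} and $\sum m_j<\infty$ imply $\sum\|W_n\|<\infty$. Summation by parts gives
$$
\sum_{j<n}1_{\{|x|>\rho_j\}}Z_j=1_{\{|x|>1\}}W_0+\sum_{j=1}^{n-1}1_{\{\rho_j<|x|\le\rho_{j-1}\}}W_j-1_{\{|x|>\rho_{n-1}\}}W_n.
$$
After multiplication by $|x|^{-N}$, the sum on the right converges in $L^1_s$. The last term has norm $O(n\|W_n\|)$, which tends to $0$ along a subsequence. Along this subsequence, $\sum_{j<n}U_j$ converges in $L^1_s$, and its limit is the required $U$.
\end{proof}

\subsection{Necessary conditions}

\begin{proof}[Proof of necessity in Theorem \ref{T4}(ii) and of (iii)]
Let $u$ solve \eqref{P}. In the situation of (ii), let $Y\in\cY_{L+1}$ and $\psi=\eta|x|^{2s}Y$. Since $Y$ has mean zero, \eqref{power} shows that, for $0<|x|<1$ and $0<\tau<2s$, the function $\cL_\mu(\eta|x|^\tau Y)$ equals
$$
(\sigma_{L+1}(\tau)+\mu)|x|^{\tau-2s}Y+C_{N,s}\int_{\R^N}(1-\eta(y))|y|^\tau Y(y)\big(|x-y|^{-N-2s}-|y|^{-N-2s}\big)dy.
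$$
Letting $\tau\to2s$ gives $\cL_\mu\psi=O(|x|)$ in $B_1$. Thus $|\cL_\mu\psi|\le C\min\{|x|,|x|^{-N-2s}\}$ in $\Rs$.

For $r\le1$, put $\psi_r=r^{2s}\psi(\cdot/r)$. Testing \eqref{P} with $\psi_r-\psi_\delta\in C_c^\infty(\Omega\setminus\{0\})$ and letting $\delta\to0$, we obtain $\int f\psi_r\,dx=\int u(x)(\cL_\mu\psi)(x/r)\,dx$. Consequently,
$$
\int_0^1\Big|\int_\Omega f\psi_r\,dx\Big|\frac{dr}r\le C\|u\|_{L^1}.
$$
The inner integral differs from the one in \eqref{dini} by at most $C\int_{B_{3r}\setminus B_r}|f||x|^{2s}dx$, which is integrable against $dr/r$. This proves \eqref{dini}.

For (iii), fix a nonnegative $\varphi\in C_c^\infty(B_3\setminus\{0\})$ with $\varphi=1$ on $B_2\setminus B_1$. Testing with $r^{2s}\varphi(\cdot/r)$ gives
$$
r^{2s}\int_{B_{2r}\setminus B_r}f\,dx\le C\int_\Omega|u|\,(1+|x|/r)^{-N-2s}dx.
$$
The right-hand side tends to $0$ by dominated convergence.
\end{proof}

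\section{Appendix: local estimates}

Here $\mu\in\R$ is arbitrary. The first assertion of the following lemma is \cite[Proposition 6.1]{CW}. The second follows from it by the usual iteration of the interior estimates for $(-\Delta)^s$, see \cite{S}, since the potential is smooth in $\Rs$.

\begin{lemma}\label{A1}
Let $O'\Subset O\Subset\Rs$ be open, and let $u\in L^1_s$ satisfy $\cL_\mu u=g$ in $O$, with $g\in L^\infty(O)$. Then $\|u\|_{L^\infty(O')}\le C([u]_1+\|g\|_{L^\infty(O)})$. If $g=0$, then $\|u\|_{C^2(O')}\le C[u]_1$.
\end{lemma}

\begin{lemma}\label{A2}
Let $u\in L^1_s$ satisfy $\cL_\mu u=g$ in $B_4\setminus\{0\}$, where $g\in L^1_{loc}(\Rs)$ vanishes outside $B_1$. Then $\cL_\mu(\eta u)=g+e$ in $\Rs$, with $|e|\le C[u]_1(1+|x|)^{-N-2s}$.
\end{lemma}

\begin{proof}
For $|x|<\frac74$, we have $e(x)=C_{N,s}\int(1-\eta(y))u(y)|x-y|^{-N-2s}dy$. For $|x|>\frac32$, $e=\cL_\mu(\eta u)$ is given by the singular integral. It is bounded by $C(1+|x|)^{-N-2s}$ times the sum of $\|u\|_{L^1(B_3)}$ and the $C^2$ norm of $u$ in $B_{7/2}\setminus B_{5/4}$. Now apply Lemma \ref{A1}.
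\end{proof}

\begin{lemma}\label{A3}
Let $u\in L^1_s$ satisfy $\cL_\mu u=g$ in $\Rs$, with $g\in L^1_{loc}(\Rs)$. Let $\psi\in C^2(\Rs)\cap L^1_s$ satisfy $g\psi\in L^1(\R^N)$ and
$$
\sum_{r\in2^{\mathbb Z}}r^{N-2s}\,[u]_r\,\|\psi(r\,\cdot)\|_{C^2(B_2\setminus B_{1/2})}<\infty.
$$
Then $u\,\cL_\mu\psi\in L^1(\R^N)$ and $\int u\,\cL_\mu\psi\,dx=\int g\psi\,dx$.
\end{lemma}

\begin{proof}
Use a dyadic partition of unity to write $\psi=\sum\psi_r$, with $\psi_r$ supported in $\{\frac r2<|x|<2r\}$. Then $\cL_\mu\psi=\sum\cL_\mu\psi_r$ pointwise in $\Rs$. By scaling,
$$
|\cL_\mu\psi_r|\le Cr^{-2s}(1+|x|/r)^{-N-2s}\|\psi(r\,\cdot)\|_{C^2(B_2\setminus B_{1/2})}.
$$
The hypothesis therefore gives $\sum\int|u\,\cL_\mu\psi_r|<\infty$. The identity holds for each $\psi_r$ by mollification, and we sum over $r$.
\end{proof}

\begin{lemma}\label{A4}
For every bounded $h$ vanishing outside $A$, there are bounded functions $w$ and $g$, with $w$ supported in $\{\frac14<|x|<2\}$, such that $\cL_\mu w=h-g$ in $\Rs$ and
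$$
\|w\|_{L^1}\le C\|h\|_{L^1},\qquad|g|\le C\|h\|_{L^1}(1+|x|)^{-N-2s-1}.
$$
\end{lemma}

\begin{proof}
Fix an integer $n>\frac N{2s}$ and nonnegative $\chi_1,\dots,\chi_n\in C_c^\infty(\{\frac14<|x|<2\})$, with $\chi_1=1$ near $\overline A$ and $\chi_{i+1}=1$ near the support of $\chi_i$. Put $h_0=h$, $w_i=\chi_iIh_{i-1}$ and $h_i=-\mu|x|^{-2s}w_i$. By Young's inequality, the norms of $w_i$ and $h_i$ in $L^{p_i}$ are at most $C\|h\|_{L^1}$, where $1/p_i=1-i/n$. In particular, $\|h_n\|_{L^\infty}\le C\|h\|_{L^1}$. Moreover,
$$
\cL_\mu w_i=h_{i-1}-h_i-(-\Delta)^s\big((1-\chi_i)Ih_{i-1}\big),
$$
and $(1-\chi_i)Ih_{i-1}$ is bounded in $C^2(\R^N)$ by $C\|h\|_{L^1}$.

Let $w=\sum w_i-c\chi_1$, where $c$ is chosen so that $\int w\,dx=0$. Then $\|w\|_{L^1}\le C\|h\|_{L^1}$, and $g=h-\cL_\mu w$ is bounded by $C\|h\|_{L^1}$. For $|x|\ge4$,
$$
g(x)=C_{N,s}\int w(y)\big(|x-y|^{-N-2s}-|x|^{-N-2s}\big)dy,
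$$
which gives the asserted decay.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A1} W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. d. M. Gonz\'alez, J. Wei, On higher-dimensional singularities for the fractional Yamabe problem: a nonlocal Mazzeo--Pacard program, \emph{Duke Math. J.} 168 (2019); arXiv:1802.07973.
\bibitem{A2} W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. d. M. Gonz\'alez, J. Wei, ODE methods in non-local equations, arXiv:1910.14512.
\bibitem{BBGM} M. Bhakta, A. Biswas, D. Ganguly, L. Montoro, Integral representation using Green function for fractional Hardy equation, arXiv:1907.00186.
\bibitem{BM} K. Bogdan, K. Merz, Ground state representation for the fractional Laplacian with Hardy potential in angular momentum channels, arXiv:2305.00881.
\bibitem{CGN} H. Chen, K. T. Gkikas, P.-T. Nguyen, Poisson problems involving fractional Hardy operators and measures, \emph{Nonlinearity} 36 (2023); arXiv:2210.16531.
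\bibitem{CW} H. Chen, T. Weth, The Poisson problem for the fractional Hardy operator: distributional identities and singular solutions, \emph{Trans. Amer. Math. Soc.} 374 (2021). Numbering as in arXiv:2009.10957.
\bibitem{DKK} B. Dyda, A. Kuznetsov, M. Kwa\'snicki, Fractional Laplace operator and Meijer G-function, \emph{Constr. Approx.} 45 (2017).
\bibitem{HW} P. Hartman, A. Wintner, The spectra of Toeplitz's matrices, \emph{Amer. J. Math.} 76 (1954).
\bibitem{K} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967).
\bibitem{KKP} A. Kuznetsov, A. E. Kyprianou, J. C. Pardo, Meromorphic L\'evy processes and their fluctuation identities, \emph{Ann. Appl. Probab.} 22 (2012).
\bibitem{LSX} C. Li, Q. Shen, J. Xie, A sharp B\^ocher theorem for the fractional Laplacian, arXiv:2612.45044.
\bibitem{LM} R. B. Lockhart, R. C. McOwen, Elliptic differential operators on noncompact manifolds, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 12 (1985).
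\bibitem{S} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007).
\bibitem{Y} D. Yafaev, Sharp constants in the Hardy--Rellich inequalities, \emph{J. Funct. Anal.} 168 (1999).
\end{thebibliography}

\end{document}
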